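\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,indentfirst,times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\eig}{eig}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\mH}{\mathrm{mHorn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\se}{\mathsf e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
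\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Universality of the multiple Horn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiple Horn problem asks which spectra the six Hermitian matrices $a$, $b$, $c$, $a+b$, $b+c$, $a+b+c$ can have. We show that this problem is universal. Up to scaling and translation, every compact semialgebraic set is a coordinate slice of its solution set. Deciding whether six integer vectors form a solution is complete for the existential theory of the reals. Both statements have analogues for singular values of $A$, $B$, $C$, $AB$, $BC$, $ABC$.

If the six spectral measures are fixed and the size of the matrices is free, both problems become undecidable. There are data which can be realized in a $\mathrm{II}_1$ factor, but cannot even be approximated by matrices. For planar networks, we show that the multiple Horn problem is NP-complete.
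\end{abstract}

\noindent\emph{Keywords:} Horn problem, universality, finite factors, planar networks

\tableofcontents

\section{Introduction}

Given three vectors in $\R^n$, the Horn problem asks whether they are the spectra of Hermitian matrices $a$, $b$ and $a+b$. Klyachko \cite{K1} and Knutson--Tao \cite{KT} proved Horn's conjecture \cite{H} that the solutions form a polyhedral cone cut out by a recursively defined list of inequalities. Membership in this cone is a linear program of polynomial size, whose variables form a hive.

This answer is very stable. It does not change if one passes to logarithms of singular values of $A$, $B$ and $AB$ \cite{K2}, to maximal weights of multipaths in large planar networks \cite{APS}, or to self-adjoint elements of an arbitrary finite factor \cite{BCDLT}.

The multiple, or tetrahedral, Horn problem concerns the six matrices
$$
a,\quad b,\quad c,\quad a+b,\quad b+c,\quad a+b+c .
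$$
Christandl, \c{S}ahino\u{g}lu and Walter \cite{CSW} related it to the quantum marginal problem with overlapping marginals. Alekseev, Berenstein, Gurenkova and Li \cite{ABGL} studied its multiplicative and planar network versions. They pointed out that the three versions are not equivalent, and found necessary conditions for planar networks in terms of three-dimensional hives. Alekseev, Christandl and Fraser \cite{ACF} characterized the additive solution set, for each $n$, by an infinite family of inequalities involving $6j$-symbols of $\mathrm U(n)$. A natural question behind this work is whether the multiple problem has a solution comparable to that of the classical one.

We show that it does not. For Hermitian and for invertible matrices, the solution sets contain all compact semialgebraic sets as slices (Theorem \ref{thm:slices}), and membership is as hard as solving arbitrary real polynomial systems (Theorem \ref{thm:ER}). The dimension-free version of the problem is undecidable and detects the failure of Connes' embedding property (Theorem \ref{thm:undec}). In particular, the trace inequalities relating the six spectra in all dimensions cannot be listed by any algorithm (Corollary \ref{cor:ineq}). For planar networks the problem is NP-complete (Theorem \ref{thm:NP}).

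The results on matrices come from one construction. We view the six matrices as the edges of a tetrahedron, and choose spectra which make three of its faces rigid. Gluing these faces then amounts to finding positive semidefinite matrices $Y_{ij}$ with
\begin{equation}\label{eq:transport}
\sum_j Y_{ij}=\alpha_i\cdot 1,\qquad \sum_i Y_{ij}=\beta_j\cdot 1,\qquad \rk Y_{ij}\le n_{ij},
\end{equation}
for given numbers $\alpha_i,\beta_j,n_{ij}$. We show that this transportation problem can express any system of polynomial equations in noncommuting unitaries (Theorem \ref{thm:red}).

Several ingredients are borrowed. Universality theorems of this kind go back to Mn\"ev \cite{Mn}; for scalar three-way transportation problems see \cite{DO}. The two rigid triangles use the secular equation and the equality case of Weyl's inequalities (cf.\ \cite{So}). Our encoding of equations by orthogonality relations combines the Mermin--Peres square \cite{Me,Pe} with constructions of von Staudt and Dowling; related encodings appear in \cite{HZ,KPY}. Undecidability is deduced from $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY,BCV}. The closest predecessor of our result on factors is due to Collins and Dykema \cite{CD}, who reformulated Connes' problem in terms of Horn problems with arbitrary matrix coefficients. Here no coefficients are needed.

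The paper is organized as follows. Section \ref{sec:main} recalls the problems and states the results. Section \ref{sec:tetra} describes the rigid faces, and Section \ref{sec:red} contains the reduction. In Section \ref{sec:appl} we apply it to the additive and multiplicative problems. Section \ref{sec:planar}, on planar networks, is independent of Sections \ref{sec:tetra}--\ref{sec:appl} and uses Euclidean buildings. Appendix \ref{app} provides the explicit numbers needed in the reduction.

\section{Background and main results}\label{sec:main}

\subsection{Multiple Horn problems}

A \emph{6-tuple of rank $n$} is a family $\xi=(\lambda,\mu,\nu,\rho,\sigma,\tau)$ of nonincreasing vectors in $\R^n$. We follow the notation of \cite{ABGL}.

{\em Additive problem.} The set $\mH^{\rm add}_n$ consists of the 6-tuples of spectra of $a$, $b$, $c$, $a+b$, $b+c$, $a+b+c$, in this order, for Hermitian $n\times n$ matrices $a,b,c$.

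{\em Multiplicative problem.} For $s>0$, the set $\mH_n^{\rm mult}(s)$ consists of those $\xi$ for which $e^{s\lambda},\dots,e^{s\tau}$ are the singular values of $A$, $B$, $C$, $AB$, $BC$, $ABC$ for some $A,B,C\in\GL_n(\C)$. Changing $s$ dilates this set. We fix $s=1/2$, so that $e^\lambda,\dots,e^\tau$ are the squared singular values.

{\em Tropical problem.} Let $\Pi$ be a planar network with $n$ sources, $n$ sinks and edge weights in $\R\cup\{-\infty\}$. Its tropical singular values $\lambda$ are defined by letting $\lambda_1+\dots+\lambda_k$ be the largest weight of a $k$-multipath, that is, of $k$ vertex-disjoint paths from sources to sinks. The set $\mH^{\Pi_1,\Pi_2,\Pi_3}$ consists of the 6-tuples of tropical singular values of $\Pi_1$, $\Pi_2$, $\Pi_3$, $\Pi_1\circ\Pi_2$, $\Pi_2\circ\Pi_3$, $\Pi_1\circ\Pi_2\circ\Pi_3$, as the weights vary.

We treat the first two problems together. The symbol $\mH_n$ stands for either solution set, and
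$$
f(t)=t\quad\text{(additive problem)},\qquad f(t)=e^t\quad\text{(multiplicative problem)}.
$$
A 6-tuple is \emph{arithmetic} if its entries are integers in the additive case, or logarithms of positive rational numbers in the multiplicative case. As an input to an algorithm, it is given by the values of $f$ on its $6n$ entries.

\subsection{Main results}

{\em Additive and multiplicative problems.} Theorems \ref{thm:slices}--\ref{thm:undec} hold for each of the two problems. The first one describes the shapes which occur in the solution set.

\begin{theorem}\label{thm:slices}
Let $S\subset\R^d$, $d\ge1$, be a nonempty compact semialgebraic set. There exist $n$, distinct indices $l_0,\dots,l_d$, and an affine subspace $\mathcal L\subset\R^{6n}$ obtained by fixing all coordinates except $\nu_{l_0},\dots,\nu_{l_d}$, such that
$$
\xi\mapsto\big(f(\nu_{l_1}),\dots,f(\nu_{l_d})\big)
$$
maps $\mathcal L\cap\mH_n$ bijectively onto $\kappa S+\omega$ for some $\kappa>0$ and $\omega\in\R^d$.
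\end{theorem}

The coordinate $\nu_{l_0}$ is determined by the others through the trace equality. Next, recall that $\exists\R$ is the class of problems which reduce in polynomial time to real solvability of systems of integer polynomial equations. It contains NP.

\begin{theorem}\label{thm:ER}
Deciding whether an arithmetic 6-tuple, of arbitrary rank $n$, belongs to $\mH_n$ is $\exists\R$-complete. In the additive case this remains true if the entries are written in unary.
\end{theorem}

Let $\xi^{[N]}$ be obtained from $\xi$ by repeating each entry $N$ times. We call $\xi$ \emph{stably realizable} if $\xi^{[N]}\in\mH_{nN}$ for some $N$. We call it \emph{approximable} if its 6-tuple of measures $\frac1n\sum_i\delta_{\lambda_i},\dots,\frac1n\sum_i\delta_{\tau_i}$ is a weak limit of the 6-tuples of measures of elements of $\bigcup_m\mH_m$. For the classical Horn problem, neither relaxation produces new solutions.

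\begin{theorem}\label{thm:undec}
\begin{enumerate}
\item[(a)] No algorithm accepts all stably realizable arithmetic 6-tuples and rejects all non-approximable ones. In particular, both properties are undecidable, and the least $N$ with $\xi^{[N]}\in\mH_{nN}$, when it exists, has no computable upper bound.
\item[(b)] There is a non-approximable arithmetic 6-tuple which is realized in a $\mathrm{II}_1$ factor. That is, its measures are the distributions of $a,\dots,a+b+c$, respectively of $\log XX^*$ for $X=A,\dots,ABC$, for suitable elements of the factor.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ineq}
Consider the 6-tuples of polynomials $F_1,\dots,F_6\in\Z[t]$ such that
\begin{equation}\label{eq:ineq}
\Tr\big(F_1(a)+F_2(b)+F_3(c)+F_4(a+b)+F_5(b+c)+F_6(a+b+c)\big)\ge0
\end{equation}
for all Hermitian matrices $a,b,c$ of all sizes. This set is not recursively enumerable. One of these inequalities fails in a $\mathrm{II}_1$ factor.
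\end{corollary}

The tetrahedron marks the exact boundary of the classical theory. For a finite simple graph $\Gamma$ with oriented edges, let $\mathrm{Horn}_n^\Gamma$ be the set of families $(\eig(x_j-x_i))_{i\to j}$, where Hermitian $n\times n$ matrices $x_i$ are placed at the vertices.

\begin{corollary}\label{cor:graph}
If $\Gamma$ has no $K_4$ minor, then every $\mathrm{Horn}_n^\Gamma$ is a convex polyhedral cone, and membership of integer points is decidable in polynomial time. Otherwise $\mH_n^{\rm add}$ is isomorphic to a linear section of $\mathrm{Horn}_n^\Gamma$, and membership is $\exists\R$-complete.
\end{corollary}

{\em Tropical problem.} Here the solution set is a finite union of polyhedral cones, so Theorem \ref{thm:slices} cannot hold. We prove the following.

\begin{theorem}\label{thm:NP}
For each $n$, fix planar networks $\Pi_1,\Pi_2,\Pi_3$ of rank $n$, each containing an $n$-multipath. Deciding whether an integer 6-tuple belongs to $\mH^{\Pi_1,\Pi_2,\Pi_3}$ is NP-hard, even for unary input. For the standard networks of \cite{ABGL} it is NP-complete.
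\end{theorem}

\begin{remark}
The rank is unbounded in all these statements, and the 6-tuples we construct have repeated entries. We make no claim about generic 6-tuples, and we do not use the conjectures of \cite{ABGL}.
\end{remark}

\section{Tetrahedra with rigid faces}\label{sec:tetra}

\subsection{Preliminaries}

Throughout, $\cA$ is a finite factor, that is, a matrix algebra or a $\mathrm{II}_1$ factor. For Theorems \ref{thm:slices} and \ref{thm:ER} one may take $\cA=\C$.

Normalize the trace on $\Mat_n(\cA)$ by $\Tr 1=n$. The \emph{dimension} of a projection, or of its range, is its trace. The \emph{rank} of an operator is the dimension of its range projection; it does not increase under multiplication. We write $\{x\le a\}$, $\{x=a\}$, and so on, for spectral projections. Multiplicities of eigenvalues are dimensions, and $\eig(x)=\lambda$ means that $x$ has the eigenvalues $\lambda_1,\dots,\lambda_n$, counted with multiplicity. We use the following standard facts.
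\begin{itemize}
\item $\dim(p\wedge q)\ge\dim p+\dim q-n$.
\item If $g\in\Mat_n(\cA)$ maps the range of $p$ bijectively onto that of $q$, then $\dim p=\dim q$.
\item If $\dim p\le\dim q$, then $upu^*\le q$ for some unitary $u$.
\end{itemize}

For self-adjoint $x,y$, put
$$
D(y,x)=x-y\quad\text{(additive)},\qquad D(y,x)=\log\big(e^{-y/2}e^xe^{-y/2}\big)\quad\text{(multiplicative)}.
$$

\begin{definition}
A 6-tuple $\xi$ is \emph{realized over $\cA$} if there are self-adjoint $x_1,x_2,x_3\in\Mat_n(\cA)$ with
\begin{gather*}
\eig x_1=\lambda,\qquad\eig x_2=\rho,\qquad\eig x_3=\tau,\\
\eig D(x_1,x_2)=\mu,\qquad\eig D(x_2,x_3)=\nu,\qquad\eig D(x_1,x_3)=\sigma .
\end{gather*}
\end{definition}

Thus $0,x_1,x_2,x_3$ are the vertices of a tetrahedron. In the additive case $x_1,x_2,x_3$ are $a$, $a+b$, $a+b+c$. In the multiplicative case $e^{x_i}=g_ig_i^*$ with $(g_1,g_2,g_3)=(A,AB,ABC)$, and polar decomposition shows that $D(x_i,x_j)$ is unitarily conjugate to $\log XX^*$ for $X=g_i^{-1}g_j$. Hence $\xi$ is realized over $\Mat_N(\C)$ if and only if $\xi^{[N]}\in\mH_{nN}$.

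The following observation lets us give the same proofs in both cases.

\begin{lemma}\label{lem:cong}
For each $z\in\R$ there is an invertible $g$ with $f(x)-f(y+z)=g^*(D(y,x)-z)g$.
\end{lemma}
\begin{proof}
In the additive case take $g=1$. In the multiplicative case take $g=\varphi(D(y,x))e^{y/2}$, where $\varphi$ is the positive continuous function with $\varphi(t)^2(t-z)=e^t-e^z$.
\end{proof}

\subsection{Stars}

\begin{definition}
A \emph{star} with parameter $\gamma\ne0$ is a finite family $(a_i,\alpha_i)_{i\in I}$ of distinct real points $a_i$ and weights $\alpha_i>0$ with $\sum\alpha_i=1$. Its \emph{roots} are the real solutions $z$ of
\begin{equation}\label{eq:sec}
\sum_i\alpha_iK(a_i,z)=1,\qquad\text{where}\quad K(a,z)=\frac{f(z+\gamma)-f(z)}{f(a)-f(z)}.
\end{equation}
\end{definition}

By the intermediate value theorem there is a root between any two consecutive $a_i$. There is one more below all $a_i$ if $\gamma>0$, and above them if $\gamma<0$. Clearing denominators shows that these $|I|$ roots are the only ones. The square matrix $(K(a_i,z))$, where $z$ runs over the roots, is a rescaled Cauchy matrix. Hence it is invertible.

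\begin{lemma}\label{lem:star}
Let $x=\sum_ia_iE_i$ be a spectral decomposition in $\Mat_n(\cA)$, and let $P$ be a projection of dimension $r$. The following are equivalent:
\begin{enumerate}
\item[(i)] $PE_iP=\alpha_iP$ for all $i$;
\item[(ii)] every root of the star is an eigenvalue of $D(\gamma P,x)$ of multiplicity $r$.
\end{enumerate}
In this case the remaining eigenvalues of $D(\gamma P,x)$ are the $a_i$, with multiplicities $\dim E_i-r$.
\end{lemma}
\begin{proof}
Let $z$ be a root. Put $T=f(x)-f(z)$, which is invertible, and $\kappa=f(z+\gamma)-f(z)$. Then $f(x)-f(\gamma P+z)=T-\kappa P$. By Lemma \ref{lem:cong}, the multiplicity of $z$ is $\dim\ker(T-\kappa P)$. The projection $P$ maps this kernel bijectively onto the space of vectors fixed by $\kappa PT^{-1}P$, with inverse $\kappa T^{-1}$. So the multiplicity is $r$ if and only if
$$
\sum_iK(a_i,z)\,PE_iP=P .
$$
As $z$ runs over the roots, these linear equations have the unique solution $PE_iP=\alpha_iP$. This proves the equivalence.

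On the range of $E_i\wedge(1-P)$, which has dimension at least $\dim E_i-r$, we have $D(\gamma P,x)=a_i$. Since $|I|r+\sum_i(\dim E_i-r)=n$, the last assertion follows.
\end{proof}

\subsection{Commuting triangles}

\begin{lemma}\label{lem:weyl}
For self-adjoint $x,y\in\Mat_n(\cA)$ and $a,b\in\R$,
$$
\dim\big(\{x=a\}\wedge\{y=b\}\big)\ge\dim\{x\le a\}+\dim\{y\ge b\}+\dim\{D(y,x)\ge a-b\}-2n .
$$
The same holds with the three inequalities in braces reversed.
\end{lemma}
\begin{proof}
Put $z=a-b$. By Lemma \ref{lem:cong}, the form $f(x)-f(y+z)$ is nonnegative on the range of a projection $q$ with $\dim q=\dim\{D(y,x)\ge z\}$. A unit vector $v$ in the range of $\{x\le a\}\wedge\{y\ge b\}\wedge q$ satisfies
$$
f(a)\ge\langle f(x)v,v\rangle\ge\langle f(y+z)v,v\rangle\ge f(b+z)=f(a).
$$
Since $f$ is strictly increasing, $xv=av$ and $yv=bv$. The reversed case is identical.
\end{proof}

We call two finite families $(a_i)_{i\in I}$, $(b_j)_{j\in J}$, each consisting of distinct reals, \emph{separated} if $|a_i-a_{i'}|>b_{\max}-b_{\min}$ for all $i\ne i'$. For a table of nonnegative integers $n_{ij}$, we write $n_{i\bullet}$ and $n_{\bullet j}$ for the row and column sums. Part (b) of the next lemma is used only for Theorem \ref{thm:slices}.

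\begin{lemma}\label{lem:comm}
Let $(a_i)$, $(b_j)$ be separated. Put $E_i=\{x=a_i\}$ and $F_j=\{y=b_j\}$.
\begin{enumerate}
\item[(a)] Suppose that the spectra of $x$, $y$ and $D(y,x)$ consist of the numbers $a_i$, $b_j$ and $a_i-b_j$, with multiplicities $n_{i\bullet}$, $n_{\bullet j}$ and $n_{ij}$. Then $x$ and $y$ commute, and $\dim E_iF_j=n_{ij}$.
\item[(b)] Let $\cA=\C$ and $|J|\ge2$. Suppose that each spectrum in (a) is enlarged by $d+1$ numbers. For $x$ they are among the $a_i$, for $y$ they are among the two largest $b_j$, and for $D(y,x)$ they are arbitrary. Then there is an orthogonal decomposition $\C^n=U\oplus\bigoplus H_{ij}$, where $\dim H_{ij}=n_{ij}$ and $x=a_i$, $y=b_j$ on $H_{ij}$. The added numbers are the eigenvalues of the three operators on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $D=D(y,x)$. The intervals $W_i=[a_i-b_{\max},a_i-b_{\min}]$ are disjoint, and we claim that $\dim\{D\in W_i\}=\dim E_i$. In (a) this is clear. In (b), the form $f(x)-f(y+a_i-b_{\max})$ is nonnegative on the range of $\{x\ge a_i\}$. By Lemma \ref{lem:cong}, $\dim\{D\ge a_i-b_{\max}\}\ge\dim\{x\ge a_i\}$. Likewise $\dim\{D\le a_i-b_{\min}\}\ge\dim\{x\le a_i\}$. Thus $\dim\{D\in W_i\}\ge\dim E_i$, and summing over $i$ gives equality.

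We argue by induction on $|J|$. Let $b_j=b_{\min}$. By the claim, $\dim\{D\ge a_i-b_j\}\ge\dim\{x>a_i\}+n_{ij}$. Lemma \ref{lem:weyl} gives
\begin{equation}\label{eq:meet}
\dim(E_i\wedge F_j)\ge n_{ij}\qquad\text{for all }i.
\end{equation}
In case (a), and in case (b) with $|J|>2$, we have $\dim F_j=n_{\bullet j}$. Hence equality holds in \eqref{eq:meet}, and $F_j=\sum_iE_i\wedge F_j$ commutes with $x$, $y$ and $D$. The restrictions to the range of $1-F_j$ satisfy the hypotheses for $J\setminus\{j\}$.

It remains to treat (b) with $|J|=2$. The reversed form of Lemma \ref{lem:weyl} gives \eqref{eq:meet} for $b_j=b_{\max}$ as well. Choose subspaces $H_{ij}$ of dimension $n_{ij}$ in these joint eigenspaces. Their orthogonal complement is invariant under $x$ and $y$, and it carries the remaining eigenvalues.
\end{proof}

\section{From polynomial equations to spectra}\label{sec:red}

\subsection{Preliminaries}

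\begin{definition}
A \emph{unitary system} is a finite list of equations $\pm w_1\pm\dots\pm w_k=0$, where the $w_i$ are words, possibly empty, in some unknowns and their inverses. Its size is its total length. A \emph{solution in $\cA$} is a family of unitaries in $\cA$ satisfying the equations.
\end{definition}

\begin{definition}
A \emph{projection system} consists of a positive integer $r$, a finite set $V$, positive integers $r_v$ for $v\in V$, and a finite family $\cC$ of subsets covering $V$, called \emph{contexts}, with $\sum_{v\in C}r_v=r$ for each $C\in\cC$. Contexts may be repeated. A \emph{solution over $\cA$} is a family of projections $p_v\in\Mat_r(\cA)$ with $\dim p_v=r_v$ and $\sum_{v\in C}p_v=1$ for all $C\in\cC$.
\end{definition}

We write $\alpha(I')=\sum_{i\in I'}\alpha_i$, and similarly for $\beta$. The symbol $0$ is not an element of $V$.

\begin{definition}
A \emph{frame} for a projection system consists of two stars $(a_i,\alpha_i)_{i\in I}$ and $(b_j,\beta_j)_{j\in J}$ with separated points and the same parameter $\gamma>0$, of partitions into nonempty sets
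$$
I=\cC\sqcup I_0\sqcup\bigsqcup_{v\in V}I_v,\qquad J=J_0\sqcup\bigsqcup_{v\in V}J_v,
$$
and of marked elements $i_v\in I_v$, $j_v\in J_v$ for $v\in V$, and $j_0\in J_0$, such that
\begin{enumerate}
\item[(F1)] $\alpha(I_v)=\beta(J_v)$ for all $v\in V$;
\item[(F2)] every marked element has weight at least $\varepsilon:=\alpha(\cC)$.
\end{enumerate}
\end{definition}

Note that (F1) implies $\beta(J_0)=\alpha(I_0)+\varepsilon$. Given a frame, define a table by
\begin{equation}\label{eq:table}
\begin{aligned}
n_{C,j_v}&=r_v&&\text{for }v\in C\in\cC,\\
n_{i_v,j_0}&=r_v&&\text{for }v\in V,\\
n_{ij}&=r&&\text{for }(i,j)\in I_v\times J_v,\ v\in V\cup\{0\},
\end{aligned}
\end{equation}
with all other entries zero. All row and column sums are at least $r$. Put $n=\sum n_{ij}$. The \emph{6-tuple of the frame} has the following entries, with multiplicities in brackets:
\begin{equation}\label{eq:xi}
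\begin{aligned}
\lambda&:\ \gamma\ [r],\quad 0\ [n-r];&\qquad\nu&:\ a_i-b_j\ [n_{ij}];\\
\rho&:\ b_j\ [n_{\bullet j}];&\mu&:\ b_j\ [n_{\bullet j}-r],\quad\text{each root of }(b_j,\beta_j)\ [r];\\
\tau&:\ a_i\ [n_{i\bullet}];&\sigma&:\ a_i\ [n_{i\bullet}-r],\quad\text{each root of }(a_i,\alpha_i)\ [r].
\end{aligned}
\end{equation}

\subsection{Results}

\begin{theorem}\label{thm:red}
For each of the two problems there is a polynomial time algorithm which assigns to a unitary system $\cS$ an arithmetic 6-tuple $\xi(\cS)$ such that, for every finite factor $\cA$,
$$
\cS\text{ has a solution in }\cA\quad\Longleftrightarrow\quad\xi(\cS)\text{ is realized over }\cA .
$$
In the additive case, the entries of $\xi(\cS)$ are bounded by a polynomial in the size of $\cS$.
\end{theorem}

This theorem is the composition of the next three propositions. The numbers $r$ and $r_v$ are written in unary.

\begin{proposition}\label{prop:proj}
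From a unitary system one can construct, in polynomial time, a projection system which is solvable over exactly the same finite factors.
\end{proposition}

\begin{proposition}\label{prop:frame}
For a projection system with a frame, the following are equivalent:
\begin{enumerate}
\item[(1)] the 6-tuple \eqref{eq:xi} is realized over $\cA$;
\item[(2)] the conditions \eqref{eq:transport} hold for some positive semidefinite $Y_{ij}\in\Mat_r(\cA)$;
\item[(3)] the projection system has a solution over $\cA$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:arith}
For a projection system one can construct, in polynomial time, a frame whose 6-tuple is arithmetic. In the additive case its entries are polynomially bounded.
\end{proposition}

We prove the first two propositions now, and the third one in Appendix \ref{app}.

\subsection{Proofs}

\begin{proof}[Proof of Proposition \ref{prop:frame}]
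$(1)\Rightarrow(2)$. In a realization, $x_1=\gamma P$ with $\dim P=r$, $x_2=\sum b_jF_j$ and $x_3=\sum a_iE_i$. Write $P=GG^*$, where $G$ is an $n\times r$ matrix over $\cA$ with $G^*G=1$. Lemma \ref{lem:star} gives $G^*E_iG=\alpha_i$ and $G^*F_jG=\beta_j$. By Lemma \ref{lem:comm}(a), $E_iF_j$ is a projection of dimension $n_{ij}$. Take $Y_{ij}=G^*E_iF_jG$.

$(2)\Rightarrow(1)$. By the rank bound, $Y_{ij}=G_{ij}^*G_{ij}$ for an $n_{ij}\times r$ matrix $G_{ij}$ over $\cA$. Stack these blocks into an $n\times r$ matrix $G$. Then $G^*G=1$, so $P=GG^*$ is a projection of dimension $r$. Let $x_1=\gamma P$, and let $x_2$ and $x_3$ be diagonal, equal to $b_j$ and $a_i$ on the block $(i,j)$. Condition (i) of Lemma \ref{lem:star} holds for both stars, so all six spectra are as in \eqref{eq:xi}.

$(2)\Rightarrow(3)$. Fix $C\in\cC$. The positive operators $p_{C,v}=Y_{C,j_v}/\alpha_C$, $v\in C$, add up to $1$. Each is therefore bounded by its range projection, and
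\begin{equation}\label{eq:tight}
r=\sum_{v\in C}\Tr p_{C,v}\le\sum_{v\in C}\rk p_{C,v}\le\sum_{v\in C}r_v=r .
\end{equation}
Hence $p_{C,v}$ is a projection of dimension $r_v$. Now fix $v\in V$. By (F1), the sum of all entries in the rows $I_v$ equals the sum of all entries in the columns $J_v$. Cancelling the block $I_v\times J_v$, we get
\begin{equation}\label{eq:copy}
Y_{i_v,j_0}=\sum_{C\ni v}\alpha_C\,p_{C,v}.
\end{equation}
The range projection $p_v$ of the left side has dimension at most $r_v$, and it dominates every $p_{C,v}$. So $p_{C,v}=p_v$ for all $C\ni v$, and $(p_v)$ is a solution.

$(3)\Rightarrow(2)$. Put $\varepsilon_v=\sum_{C\ni v}\alpha_C\le\varepsilon$, and set
$$
Y_{C,j_v}=\alpha_Cp_v\quad(v\in C),\qquad Y_{i_v,j_0}=\varepsilon_vp_v .
$$
For $v\in V$, decrease $\alpha_{i_v}$ and $\beta_{j_v}$ by $\varepsilon_v$. By (F1) and (F2), the resulting numbers are the row and column sums of a nonnegative scalar matrix on $I_v\times J_v$. Fill the block with this matrix, and add $\varepsilon_v(1-p_v)$ at the position $(i_v,j_v)$. The column $j_0$ has so far received
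$$
\sum_v\varepsilon_vp_v=\sum_C\alpha_C\sum_{v\in C}p_v=\varepsilon .
$$
Since $\beta_{j_0}\ge\varepsilon$ and $\beta(J_0)-\varepsilon=\alpha(I_0)$, the block $I_0\times J_0$ can be filled with nonnegative scalars so that the remaining sums are correct. All other entries are zero.
\end{proof}

To prove Proposition \ref{prop:proj}, we use orthogonality graphs. A \emph{line} is a projection of dimension one in $\Mat_r(\cA)$. It has the form $\eta\eta^*$ for a column $\eta\in\cA^r$ with $\eta^*\eta=1$. We denote it by $[\eta]$, and allow $\eta$ to be rescaled. Lines $[\eta]$ and $[\zeta]$ are orthogonal if and only if $\eta^*\zeta=0$. A \emph{representation} of a graph assigns lines to the vertices, so that adjacent vertices get orthogonal lines.

Our graphs contain a clique $\se_1,\dots,\se_r$. After a conjugation, its vertices are represented by the coordinate lines $[e_1],\dots,[e_r]$, and we always assume this. A vertex is \emph{supported on} $T\subset\{1,\dots,r\}$ if it is joined to all $\se_i$ with $i\notin T$. For a unitary $u\in\cA$ and $i\ne j$, put $\ell_{ij}(u)=[e_iu^*-e_j]$. Then
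\begin{equation}\label{eq:ell}
[\eta]\perp\ell_{ij}(u)\quad\Longleftrightarrow\quad\eta_j=u\eta_i .
\end{equation}

\begin{lemma}\label{lem:magic}
Let $r\ge4$ and $i\ne j$. One can attach $20$ new vertices to the clique so that the possible values of one of them are exactly the lines $\ell_{ij}(u)$, for $u\in\cA$ unitary.
\end{lemma}
\begin{proof}
Renumber so that $i=1$ and $j=2$. Consider the $24$ pairs $(\Lambda,\epsilon)$, where $\Lambda$ is a row or a column of a $3\times3$ square, and $\epsilon\colon\Lambda\to\{\pm1\}$ has product $-1$ for the last column and $+1$ otherwise. Join two pairs if they give opposite signs to a common cell. Identify the pairs of the first row, with signs $({+}{+}{+})$, $({+}{-}{-})$, $({-}{+}{-})$, $({-}{-}{+})$, with $\se_1,\dots,\se_4$. Make the others supported on $\{1,2,3,4\}$. The distinguished vertex is the first column with signs $({+}{-}{-})$.

In a representation, the four lines $p_{\Lambda,\epsilon}$ of each $\Lambda$ add up to the identity of $\Mat_4(\cA)$. For a cell $c\in\Lambda$, put $X_c=\sum_\epsilon\epsilon(c)p_{\Lambda,\epsilon}$. By the orthogonality relations, the row and the column through $c$ define the same involution $X_c$. The involutions in each $\Lambda$ commute and have the prescribed product. Therefore
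$$
X_{11}X_{21}X_{12}X_{22}=X_{33}=-X_{11}X_{12}X_{21}X_{22}.
$$
So $X_{21}$ anticommutes with $X_{12}=\diag(1,-1,1,-1)$. It commutes with $X_{11}=\diag(1,1,-1,-1)$. Hence its upper left block is $\left(\begin{smallmatrix}0&u^*\\u&0\end{smallmatrix}\right)$ with $u$ unitary, and the distinguished line is $\frac14(1+X_{11})(1-X_{21})=\ell_{12}(u)$.

Conversely, take the Pauli matrices $X_{11}=Z\otimes1$, $X_{12}=1\otimes Z$, $X_{21}=1\otimes X$, $X_{22}=X\otimes1$, and complete the square by the product rules. The joint eigenlines of its rows and columns form a representation with $u=1$. Conjugation by $\diag(1,u,1,1)$ gives any other $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proj}]
A \emph{symbol} is an unknown or the constant $1$. Multiply each equation by the inverse of its first term, and introduce new unknowns for $-1$, for inverses and for partial products. The system then consists of equations between symbols of the two forms
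$$
u=u''u',\qquad 1+u_2+\dots+u_k=0 .
$$
Choose $r\ge4$, at least as large as every $k$ that occurs. For each symbol $u$ and each pair $i<j$, attach the graph of Lemma \ref{lem:magic}, with distinguished vertex $\ell^u_{ij}$. In a representation its value is $\ell_{ij}(u_{ij})$ for some unitary $u_{ij}$.

For $i<j<k$, consider a new vertex supported on $\{i,j,k\}$ and joined to $\ell^{u'}_{ij}$, $\ell^{u''}_{jk}$ and $\ell^u_{ik}$. By \eqref{eq:ell}, its value $\eta\eta^*$ must satisfy
$$
\eta_j=u'_{ij}\eta_i,\qquad\eta_k=u''_{jk}\eta_j=u_{ik}\eta_i .
$$
Then $3\eta_i^*\eta_i=1$, so $\eta_i$ is invertible, because $\cA$ is finite. Thus the vertex can be represented if and only if $u_{ik}=u''_{jk}u'_{ij}$.

Using such vertices, impose
$$
u_{ik}=1_{jk}\,u_{ij}=u_{jk}\,1_{ij}
$$
for all symbols $u$ and all $i<j<k$. Conjugating by a diagonal unitary, we may assume that $1_{1j}=1$ for all $j$. We call such a representation \emph{normalized}. The relations then say that all $1_{ij}$ equal $1$, and that $u_{ij}$ does not depend on $(i,j)$. Denote this common value by $u$. Impose each equation $u=u''u'$ by one more vertex of the same kind.

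A vertex supported on $\{1,\dots,k\}$ and joined to $\ell^{u_2}_{12},\dots,\ell^{u_k}_{1k}$ has the unique value $[e_1+e_2u_2+\dots+e_ku_k]$. In the same way we get a vertex with value $[e_1+\dots+e_k]$. An edge between these two imposes $1+u_2+\dots+u_k=0$.

We have built a graph of polynomial size, without isolated vertices. Each normalized representation gives a solution of the system, and each solution arises in this way. Let $V$ consist of the vertices, with $r_v=1$, and of the edges, with $r_v=r-2$. For each edge, form the context consisting of this edge and its two ends. Solutions of this projection system are the same as representations of the graph.
\end{proof}

\section{Additive and multiplicative problems}\label{sec:appl}

We will use the following substitution twice. A real variable ranging over an interval $[p,q]$ with rational ends can be replaced by
\begin{equation}\label{eq:subst}
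\frac{p+q}2+\frac{q-p}4\,(u+u^{-1}),\qquad u\in\C,\ |u|=1 .
\end{equation}
After clearing denominators, polynomial equations over $\Q$ in such variables become a unitary system, to be solved in $\cA=\C$.

\subsection{Complexity}

\begin{proof}[Proof of Theorem \ref{thm:ER}]
Each spectral condition can be written as $X=k\Lambda k^*$ or $XX^*=k\Lambda k^*$, with $k$ an unknown unitary matrix and $\Lambda$ a given rational diagonal matrix. So the problem is in $\exists\R$.

By \cite{AAM}, it is $\exists\R$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$, $xy=1$ has a solution with all variables in $[1/2,2]$. Substitution \eqref{eq:subst} turns each equation into one of bounded length. Now apply Theorem \ref{thm:red} with $\cA=\C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
A graph without a $K_4$ minor is a subgraph of a $2$-tree, that is, of a graph built from an edge by repeatedly joining a new vertex to both ends of an existing edge. Translations and unitary conjugations act transitively on pairs $(x,y)$ with given $\eig(x-y)$. So spectra on the edges of a $2$-tree are realizable if and only if they are realizable on each triangle. By \cite{KT}, this means that each triangle carries a real hive. Thus $\mathrm{Horn}_n^\Gamma$ is the projection of a cone given by polynomially many explicit linear inequalities.

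If there is a $K_4$ minor, some component of $\Gamma$ splits into four connected sets of vertices, any two of which are joined by an edge. Prescribe zero spectra inside these sets and on all other components. The resulting section is isomorphic to $\mH_n^{\rm add}$, and Theorem \ref{thm:ER} applies.
\end{proof}

\subsection{Slices}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
We insert one small noncommuting block into the commuting face. Its eigenvalues will be the free coordinates.

\emph{Step 1. Reduction to integer coefficients.} By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, $S=\bigcup_i\bigcap_j\{q_{ij}\ge0\}$ for some real polynomials $q_{ij}$. With $F=\prod_i\sum_j(q_{ij}(x)-y_{ij}^2)^2$ and a large integer $R$, we get
\begin{equation}\label{eq:S}
S=\{x\in[-R,R]^d\mid F(x,y)=0\text{ for some }y\in[-R,R]^m\}.
\end{equation}
We can regard the coefficients of the $q_{ij}$ as further coordinates, and fix their values in the slice at the end. So it is enough to treat sets \eqref{eq:S} in which $F$ has integer coefficients.

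\emph{Step 2. A small star.} Let $\delta=1$ in the additive case and $\delta=\log2$ in the multiplicative case. For $t\in(0,4)^d$, consider the star with parameter $-\delta$, points $0,2\delta,\dots,2d\delta$, and weights proportional to $1,t_1,\dots,t_d$. Let $z_0(t)<\dots<z_d(t)$ be its roots. By Lemma \ref{lem:star}, they are the eigenvalues of
\begin{equation}\label{eq:block}
D\big(-\delta cc^*,\diag(0,2\delta,\dots,2d\delta)\big)
\end{equation}
for any unit vector $c=(c_0,\dots,c_d)$ with $|c_k/c_0|^2=t_k$. The numbers $z_k-2k\delta$ are positive by interlacing, and their sum is $\delta$ by the trace equality. Hence
\begin{equation}\label{eq:window}
2k\delta<z_k(t)<(2k+1)\delta .
\end{equation}

Put $\Psi(t)=(f(z_1),\dots,f(z_d))$. This map is continuous. From $\Psi(t)$ we recover $f(z_0)$ by the trace equality, and then the weights by Cramer's rule applied to \eqref{eq:sec}. So $\Psi$ is injective, and its inverse is given by rational functions over $\Q$ whose denominators do not vanish on the image. By invariance of domain, the image is open. It therefore contains a cube $\kappa[-R,R]^d+\omega$ with rational $\kappa>0$ and $\omega$.

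The set $S'=\Psi^{-1}(\kappa S+\omega)$ is the projection of the solution set of polynomial equations over $\Q$ in $t\in[0,4]^d$, $x\in[-R,R]^d$ and $y\in[-R,R]^m$. Substitution \eqref{eq:subst} gives a unitary system, with distinguished unknowns $u_1,\dots,u_d$, such that $S'$ is the set of vectors $(|1+u_1|^2,\dots,|1+u_d|^2)$ over all its solutions in $\C$.

\emph{Step 3. A line which records $t$.} Take the graph of this system from the proof of Proposition \ref{prop:proj}, with $r\ge d+2$, and add the following vertices. The values refer to normalized representations.
\begin{itemize}
\item For $1\le k\le d$, a vertex $\theta_k$ supported on $\{1,2,k+2\}$ and joined to $\ell_{12}^{u_k}$ and $\ell^1_{1,k+2}$. Its value is $[e_1+u_ke_2+e_{k+2}]$.
\item A vertex $\theta$ supported on $\{1,\dots,d+2\}$ and joined to $\ell^1_{12}$ and all $\theta_k$. Its value is $[e_1+\eta]$, where $\eta=e_2-\sum_{k=1}^d(1+\bar u_k)e_{k+2}$.
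\item A clique $w,\zeta_1,\dots,\zeta_d$ supported on $\{2,\dots,d+2\}$, with all $\zeta_k$ joined to $\theta$. The value of $w$ is $[\eta]$.
\end{itemize}
Every normalized representation extends to these vertices. If $p_w=[\sum_{k=0}^dc_ke_{k+2}]$ is the value of $w$, then the vector $(|c_k/c_0|^2)_{k\ge1}$ lies in $S'$, and every point of $S'$ occurs. Form the projection system of this graph, and add contexts $C_0,\dots,C_d$, each equal to $\{\se_1,\dots,\se_r\}$.

\emph{Step 4. The 6-tuple.} Take the frame with $\gamma=1$ and $I_v=J_v=\{v\}$ for $v\in V\cup\{0\}$, with weights
$$
\alpha_0=\alpha_v=\beta_v=\varepsilon=\frac1{|V|+2}\quad(v\in V),\qquad\beta_0=2\varepsilon,\qquad\alpha_C=\alpha:=\frac{\varepsilon}{|\cC|}.
$$
Choose distinct $a_i\in2\delta\Z$ with $a_{C_k}=2k\delta$. Let $b_0=0$ and $b_w=-\delta$, and choose the other $b_v$ to be distinct points of $(-2\delta,-\delta)$.

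Let $n'_{ij}$ be the table \eqref{eq:table} with the $d+1$ entries at $(C_k,\se_{k+2})$ changed from $1$ to $0$. For real $z_0\le\dots\le z_d$, define $\xi(z)$ by the following changes in \eqref{eq:xi}. Keep $n,\lambda,\sigma,\tau$. In $\rho$ and $\mu$, replace $n_{\bullet j}$ by $n'_{\bullet j}$, increased by $1$ for $j=w$ and by $d$ for $j=0$. Let $\nu$ consist of $a_i-b_j\ [n'_{ij}]$ and of $z_0,\dots,z_d$.

\emph{Claim. We have $\xi(z)\in\mH_n$ if and only if $z=z(t)$ for some $t\in S'$.}

Suppose that $x_1=\gamma GG^*$, $x_2$, $x_3$ realize $\xi(z)$, where $G^*G=1$. Lemma \ref{lem:comm}(b) gives $\C^n=U\oplus\bigoplus H_{ij}$ with $\dim H_{ij}=n'_{ij}$. The space $U$ has an orthonormal basis $h_0,\dots,h_d$ with $x_3h_k=2k\delta h_k$, and $x_2|_U=-\delta hh^*$ for a unit vector $h=\sum c_kh_k$.

For a subspace $H$ with orthogonal projection $P_H$, put $Y(H)=G^*P_HG$. By Lemma \ref{lem:star}, $Y$ takes the values $\alpha_i$ and $\beta_j$ on the eigenspaces of $x_3$ and $x_2$. The eigenspace of $a_C$ has dimension $r$. It is the sum of the $H_{Cv}$, together with $\C h_k$ if $C=C_k$. As in \eqref{eq:tight}, $Y(H)/\alpha$ is a projection of dimension $\dim H$ for each of these summands $H$. Equation \eqref{eq:copy} becomes
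$$
Y(H_{v0})=\sum_CY(H_{Cv})\quad(v\ne w),\qquad Y(H_{w0})=\sum_CY(H_{Cw})+Y(\C h).
$$
As before, $Y(H_{Cv})=\alpha p_v$ whenever $n'_{Cv}\ne0$, where $p_v$ is the range projection of $Y(H_{v0})$. In addition, $G^*h$ lies in the range of $p_w$. The contexts of the edges were not modified, so the $p_v$ represent the graph. Multiplying $G$ on the right by a unitary, we make this representation normalized.

The row $C_k$ now gives $Y(\C h_k)=\alpha[e_{k+2}]$. After a change of phases, $G^*h_k=\sqrt\alpha\,e_{k+2}$. Hence $p_w=[\sum c_ke_{k+2}]$, and $t=(|c_k/c_0|^2)_{k\ge1}$ belongs to $S'$. Since $D(x_2,x_3)|_U$ is the matrix \eqref{eq:block}, we get $z=z(t)$.

Conversely, let $t\in S'$. Choose a normalized solution with $p_w=[\sum c_ke_{k+2}]$, where $\|c\|=1$ and $|c_k/c_0|^2=t_k$. Let $\varepsilon_v$ be $\alpha$ times the number of contexts $C$ with $n'_{Cv}\ne0$, increased by $\alpha$ if $v=w$. Since $w\notin C_0$, we always have $\varepsilon_v\le\varepsilon$. Put
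$$
Y_{Cv}=\alpha p_v\quad(n'_{Cv}\ne0),\qquad Y_{v0}=\varepsilon_vp_v,\qquad Y_{vv}=\varepsilon-\varepsilon_vp_v,\qquad Y_{00}=\varepsilon .
$$
Build $G$, $x_2$, $x_3$ from these operators as in the proof of Proposition \ref{prop:frame}. Append to $G$ the $d+1$ rows $\sqrt\alpha\,e_{k+2}^*$, and on the new coordinates put $x_3=\diag(2k\delta)$ and $x_2=-\delta cc^*$. The new block contributes $\alpha[e_{k+2}]$ to the row $C_k$, and $\alpha p_w$ to the column $w$. So all row sums are correct, and so are the column sums for $j\in V$. The column $0$ is then correct too. By Lemma \ref{lem:star}, the matrices $\gamma GG^*$, $x_2$, $x_3$ realize $\xi(z(t))$. This proves the claim.

Finally, the intervals \eqref{eq:window} contain none of the numbers $a_i-b_j$. So the position $l_k$ of $z_k(t)$ in the ordered vector $\nu$ does not depend on $t$, and the other coordinates of $\xi(z(t))$ are constant. Let $\mathcal L$ be the subspace on which they take these constant values. Every 6-tuple in $\mathcal L$ has the form $\xi(z)$. By the claim, $\mathcal L\cap\mH_n=\{\xi(z(t))\mid t\in S'\}$, and this set maps bijectively onto $\Psi(S')=\kappa S+\omega$.
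\end{proof}

\subsection{Undecidability}

We use $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY} in its synchronous form, see \cite[Theorem 1.1]{BCV}.

\begin{theorem}[\cite{JNVWY,BCV}]\label{thm:mip}
From a Turing machine $T$ one can compute finite sets $X$ and $O$, a probability distribution $\pi$ on $X^2$, and a set $\mathcal F\subset\operatorname{supp}\pi\times O^2$ with the following property. For projections $p^x_o\in\Mat_N(\C)$ with $\sum_op^x_o=1$ for all $x\in X$, define the loss by
$$
\sum_{(x,x',o,o')\in\mathcal F}\pi(x,x')\,\operatorname{tr}(p^x_op^{x'}_{o'}),
$$
where $\operatorname{tr}1=1$. If $T$ halts, the loss is zero for some $N$ and some projections. If $T$ does not halt, the loss is always at least $1/2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
In terms of $u^x_o=1-2p^x_o$, vanishing of the loss is the unitary system $\cS_T$:
$$
(u^x_o)^2=1,\qquad\sum_o(1-u_o^x)=2,\qquad(1-u^x_o)(1-u^{x'}_{o'})=0\quad\text{for }(x,x',o,o')\in\mathcal F .
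$$
Put $\xi_T=\xi(\cS_T)$. If $T$ halts, then $\xi_T$ is stably realizable by Theorem \ref{thm:red}.

Conversely, suppose that $\xi_T$ is approximable, by tetrahedra $x_1^{(m)},x_2^{(m)},x_3^{(m)}$. Repeating each of them $n$ times, we may assume that their sizes are $nN_m$. Take $R$ larger than the absolute values of all entries of $\xi_T$, and replace by zero all eigenvalues of $x^{(m)}_i$ outside $[-R,R]$. For every $z$, this changes $f(x_i^{(m)}+z)$ by a matrix of rank $o(N_m)$. By Lemma \ref{lem:cong} and the law of inertia, the number of eigenvalues of $D(x_i^{(m)},x_j^{(m)})$ above $z$ changes by $o(N_m)$. So the limiting measures are unchanged.

The sequences are now bounded, and they realize $\xi_T$ over a tracial ultraproduct $\cA$ of the algebras $\Mat_{N_m}(\C)$, which is a finite factor. By Theorem \ref{thm:red}, $\cS_T$ has a solution in $\cA$. A finite family of projections with sum $1$ in $\cA$ lifts to such families in $\Mat_{N_m}(\C)$. The losses of the lifts tend to zero along the ultrafilter. Hence $T$ halts.

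Thus an algorithm as in (a) would solve the halting problem. A computable bound on $N$ would give such an algorithm, because membership in $\mH_{nN}$ is decidable. This proves (a).

For (b) we adapt the argument of \cite{FNT,JNVWY}. A unitary system $\{q=0\}$ is solvable in some finite factor if and only if the free group on its unknowns has a normalized positive definite class function $\chi$ with $\chi(q^*q)=0$ for all $q$. Indeed, such functions form a closed face of the compact convex set of all normalized positive definite class functions, and an extreme point generates a finite factor. By compactness, if there is no such $\chi$, then finitely many of the conditions on its values are already inconsistent. Inconsistency of a finite set of these conditions is decidable, by Tarski's theorem. So the systems with no solution in any finite factor are recursively enumerable.

If $\cS_T$ is one of them, then $T$ does not halt. The non-halting machines are not recursively enumerable, so for one of them $\cS_T$ has a solution in a finite factor $\cA$. Then $\xi_T$ is realized over $\cA$ and is not approximable. In particular, $\cA$ is not a matrix algebra.
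\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ineq}]
Block diagonal sums show that the weak closure of the set of 6-tuples of measures coming from matrices is convex. Let $\xi$ be non-approximable. By the Hahn--Banach theorem, it violates a valid inequality \eqref{eq:ineq} with bounded continuous functions $\varphi_i$ in place of the $F_i$.

Take an integer $R$ bounding the entries of $\xi$, and a small rational $\epsilon>0$. Choose rational polynomials lying between $\varphi_i$ and $\varphi_i+\epsilon$ on $[-2R,2R]$, and add $\epsilon(t/R)^{2m}$ with $m$ large. The resulting polynomials satisfy $F_i\ge\varphi_i$ on $\R$ and $F_i\le\varphi_i+2\epsilon$ on $[-R,R]$. After clearing denominators, we get a valid inequality with integer polynomials which $\xi$ violates.

Hence $T$ does not halt if and only if $\xi_T$ violates a valid inequality \eqref{eq:ineq}. An enumeration of these inequalities would enumerate the non-halting machines. The last assertion follows from Theorem \ref{thm:undec}(b).
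\end{proof}

\section{Planar networks}\label{sec:planar}

\subsection{Flat tetrahedra}

Consider the four linear forms
$$
\pi_1=y,\qquad\pi_2=x-y,\qquad\pi_3=x,\qquad\pi_4=x+y
$$
on $\R^2$. Let $\xi$ be a 6-tuple with $\nu=\mu$ and $\sigma=2\mu$. We call it \emph{diagonal} if $\mu,\lambda,\rho,\tau$ are the images of one multiset of $n$ points under $\pi_1,\dots,\pi_4$. We call it \emph{flat} if
$$
\sum_i(\lambda_i+\mu_i)=\sum_i\rho_i=\sum_i(\tau_i-\mu_i),\qquad\|\lambda\|^2+\|\tau\|^2=2\|\rho\|^2+2\|\mu\|^2 .
$$
Diagonal 6-tuples are flat. They also belong to $\mH^{\Pi_1,\Pi_2,\Pi_3}$. Indeed, choose an $n$-multipath in each network, give the $k$-th paths the total weights $x_k-y_k$, $y_k$ and $y_k$, and give all other edges the weight $-\infty$.

\begin{lemma}\label{lem:rat}
An integer point of $\mH^{\Pi_1,\Pi_2,\Pi_3}$ is realized by weights in $\Q\cup\{-\infty\}$ whose bit size is polynomial in the sizes of the point and of the networks.
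\end{lemma}
\begin{proof}
In a given realization, fix the edges of weight $-\infty$ and one maximal multipath for each of the $6n$ maxima. Require that the chosen multipaths have the prescribed weights, and that no competing multipath has a larger weight. This is a solvable linear system with coefficients $0,1$ and integer right sides. By Cramer's rule, a minimal face of its solution polyhedron contains a rational point of polynomial size.
\end{proof}

\begin{proposition}\label{prop:flat}
For $n\ge3$, every flat integer point of $\mH^{\Pi_1,\Pi_2,\Pi_3}$ is diagonal.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:rat} and a dilation, we may assume that all finite weights are integers. Let $\K=\R((t))$ and $\cO=\R[[t]]$. Replace each weight $w$ by $t^{-w}$, and $-\infty$ by $0$. Let $A,B,C$ be the path matrices of the three networks. By Lindstr\"om's lemma, each minor of $A,\dots,ABC$ is a sum over multipaths with positive coefficients, so no cancellation occurs. Hence these matrices are invertible, and their Smith normal forms are $\diag(t^{-\lambda_i}),\dots,\diag(t^{-\tau_i})$.

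The lattices $L_0=\cO^n$, $L_1=AL_0$, $L_2=ABL_0$, $L_3=ABCL_0$ define vertices $v_0,\dots,v_3$ of the Bruhat--Tits building of $\mathrm{SL}_n(\K)$, which is a CAT(0) space. Their distances are the norms of the projections of $\lambda,\dots,\tau$ to the hyperplane of vectors with zero sum. By the linear conditions in the definition of flatness, the quadratic condition holds for these projections too. Since $\nu=\mu$ and $\sigma=2\mu$, the point $v_2$ is the midpoint of $[v_1,v_3]$. The quadratic condition says that the median $[v_0,v_2]$ has the same length as in the Euclidean comparison triangle of $v_0v_1v_3$.

In a CAT(0) space, this equality forces the convex hull of the triangle to be isometric to a possibly degenerate Euclidean triangle \cite[II.2.9 and II.2.10]{BH}. A convex subset of the building which is isometric to a subset of $\R^{n-1}$ lies in an apartment \cite[Theorem 11.53]{AB}. Since $\K$ is complete, every apartment comes from a basis of $\K^n$.

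So there are a basis $\epsilon_1,\dots,\epsilon_n$ and vectors $m_0=0$, $m_1,m_2,m_3\in\Z^n$ with $L_i=\bigoplus_kt^{-m_{i,k}}\cO\epsilon_k$. The vectors $m_2-m_1$ and $m_3-m_2$ differ by a constant vector, by the midpoint property, and they have the same sum. Hence they are equal. The points $(m_{2,k},\,m_{2,k}-m_{1,k})$ have the required four images.
\end{proof}

\subsection{Proof of Theorem \ref{thm:NP}}

For standard networks, Lemma \ref{lem:rat} gives a certificate of polynomial size. It can be checked in polynomial time, because finding a $k$-multipath of maximal weight is a minimum cost flow problem. So the problem is in NP.

For hardness, it is enough to show that recognizing diagonal integer 6-tuples is NP-hard. Indeed, Proposition \ref{prop:flat} applies to flat inputs, and any other input can be replaced by a fixed 6-tuple violating the trace equalities. This is a problem of discrete tomography (cf.\ \cite{GGP}). We give a direct reduction, since we need the version for multisets.

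Completing a partial Latin square of order $q\ge2$ is NP-complete \cite{Co}. It amounts to finding a nonnegative integer array $T_{ijk}$ on $\{1,\dots,q\}^3$ whose sums along all coordinate lines take prescribed values $0$ or $1$. Put $T'_{ijk1}=T_{ijk}$, $T'_{ijk2}=1-T_{ijk}$, and $T'_{ijkl}=0$ for $2<l\le q$. The line sums of $T'$ in all four directions are determined by those of $T$. Conversely, the layer $l=1$ of any nonnegative integer array with these line sums solves the original problem. So it is NP-hard to decide whether such an array on $\{1,\dots,q\}^4$ exists. In each direction, the prescribed line sums add up to $n=q^3$.

The vectors $k_1=(1,0)$, $k_2=(1,1)$, $k_3=(0,1)$, $k_4=(1,-1)$ satisfy $|\pi_e(k_l)|\le2$, and $\pi_e(k_l)=0$ exactly when $e=l$. For $t\in\{1,\dots,q\}^4$, put
$$
P(t)=\sum_{l=1}^4t_l\,(10q)^l\,k_l .
$$
We will use that a relation $\sum_ld_l(10q)^l=0$ with integers $|d_l|<10q$ forces all $d_l$ to vanish. In particular, $\pi_eP(t)=\pi_eP(t')$ if and only if $t$ and $t'$ lie on one line in direction $e$. So the prescribed line sums define four multisets $\mu,\lambda,\rho,\tau$ of polynomially bounded integers. If an array with these line sums exists, the resulting 6-tuple is diagonal.

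For the converse, it is enough to show that a point $p\in\R^2$ with $\pi_e(p)=\pi_eP(t^e)$ for some $t^1,\dots,t^4$ has the form $P(t)$. The relations $\pi_2=\pi_3-\pi_1$ and $\pi_4=\pi_3+\pi_1$ must hold digit by digit. So for each $l$ there is $p_l\in\R^2$ with $\pi_e(p_l)=t^e_l\,\pi_e(k_l)$ for all $e$. Taking $e=l$ shows that $p_l=t_lk_l$ for some $t_l$, and then $t^e_l=t_l$ for all $e\ne l$. Hence $p=P(t)$. \qed

\appendix

\section{Proof of Proposition \ref{prop:arith}}\label{app}

We need two stars on different scales whose points and roots are arithmetic, and whose weights satisfy the exact relations (F1). Both constructions start from the discrete arcsine law.

Let $q=|V|+|\cC|$ and $M=256q^3$. Put $c_k=4^{-k}\binom{2k}k$ and $g_k=c_kc_{M-k}$. Computing residues, we find
$$
Q_0(t):=\frac{\prod_{l=1}^M(t-2l+1)}{\prod_{k=0}^M(t-2k)}=\sum_{k=0}^M\frac{g_k}{t-2k}.
$$
In particular, $\sum g_k=1$ and $g_k=g_{M-k}$. Identify $V$ with $\{1,\dots,|V|\}$, and $\cC$ with a set of integers in $[M/4,M/2]$. In both constructions $i_v=j_v=v$ and $j_0=0$, and the sets $I_0$, $J_0$ consist of all indices not assigned elsewhere.

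The sequence $c_k$ decreases, and $\frac1{2\sqrt k}\le c_k\le\frac1{\sqrt{2k}}$ for $k\ge1$. So for $0\le k\le q$,
$$
g_k\ge c_qc_M\ge\frac1{64q^2}=\frac{4q}M\ge3\sum_{l\in\cC}g_l,
$$
because $g_l\le2/(\sqrt3M)$ for $l\in\cC$. Thus (F2) holds whenever, for one constant $\kappa$, all weights with index $k\in\{0,\dots,M\}$ lie between $\kappa g_k$ and $3\kappa g_k$.

{\em Additive problem.} Let $I=J=\{0,\dots,M\}$, $I_v=J_v=\{v,M-v\}$ for $v\in V$, and
\begin{gather*}
b_k=2k-M,\qquad a_k=(M+1)b_k,\qquad\gamma=2M(M+1),\\
\alpha_k=g_k\Big(1+\frac{a_k}\gamma\Big),\qquad\beta_k=g_k\Big(1+\frac{b_k}\gamma\Big).
\end{gather*}
The points are separated, and the weights lie between $g_k/2$ and $3g_k/2$. By symmetry,
$$
\alpha_k+\alpha_{M-k}=2g_k=\beta_k+\beta_{M-k}.
$$
This gives (F1), and shows that both families of weights add up to $1$. Finally,
$$
1-\sum_k\alpha_kK(a_k,z)=(z+\gamma)\sum_k\frac{g_k}{z-a_k}.
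$$
So the roots of the first star are $-\gamma$ and the midpoints of consecutive $a_k$. The same computation applies to the second star. All entries of \eqref{eq:xi} are integers of size $O(M^2)$.

{\em Multiplicative problem.} Put $L=4M^2$ and
$$
\theta=\frac{L^2Q_0(L)}{g_0+LQ_0(L)},\qquad Q(t)=\frac{t-\theta}{t-L}\,Q_0(t)=\frac{h_\infty}{t-L}+\sum_{k=0}^M\frac{h_k}{t-2k}.
$$
The residues add up to $1$, and
$$
h_k=g_k\,\frac{\theta-2k}{L-2k},\qquad h_\infty=(L-\theta)Q_0(L)=\frac{g_0\theta}L=h_0 .
$$
Since $LQ_0(L)\ge1\ge g_0$, we have $L/2\le\theta<L$. Hence $g_k/3\le h_k\le g_k$.

Let $I=\{1,\dots,M,\infty\}$, $J=\{0,\dots,M\}$, $I_v=J_v=\{v\}$ for $v\in V$, and
$$
e^{a_k}=2k,\qquad e^{a_\infty}=L,\qquad e^{b_k}=L-2k,\qquad e^\gamma=1/h_0 .
$$
In both stars, give the index $k$ the weight $h_k/(1-h_0)$. Since $h_0=h_\infty$, both families of weights add up to $1$, and (F1) and (F2) hold. The points are separated, because $M/(M-1)>L/(L-2M)$. With $t=e^z$, we have
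$$
1-\sum_i\alpha_iK(a_i,z)=\frac t{h_0}\,Q(t),\qquad1-\sum_j\beta_jK(b_j,z)=-\frac t{h_0}\,Q(L-t).
$$
The zeros of $Q$ are $1,3,\dots,2M-1$ and $\theta$. So the exponentials of all roots are rational, and all these numbers can be computed in polynomial time.

In both cases the rank satisfies $n\le r(M+1)^2$. \qed

\end{document}
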